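# MODULI OF POLARISED ABELIAN SURFACES IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field and $p$ a prime. The coarse moduli space $\mathcal A_{p,k}$ of abelian surfaces over $k$ with a polarisation of type $(1,p)$ is an irreducible threefold. We prove that it is of general type for every $p\ge73$, provided only that the characteristic of $k$ is not $2$. This covers characteristic $p$, where the polarisation is inseparable and the moduli stack is singular. It also covers characteristics $3$ and $5$, where wild quotient singularities occur. In characteristic $2$ we reach the same conclusion for all but finitely many $p$, but without an explicit bound.

Over $\mathbb C$ the theorem is due to Sankaran [Sa] for $p\ge173$, and to Erdenberger [Er] for $p\ge73$ and $p=37,43,53,61,67$. We know of nothing in positive characteristic beyond what spreading out gives, and that omits, for each $p$, an unspecified finite set of characteristics. Smoothness of the stack does not settle the matter: in characteristic $2$ the quotient of a supersingular abelian surface by $-1$ is rational [Ka].

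As in [GS], [Sa] and [Er], our pluricanonical forms are built from Gritsenko's cusp forms of weight $2$ [G]. The treatment of tame ramification goes back to Tai [T], and the wild calculations are related to those of Totaro [To]. We bound wild differents using the action of automorphisms on de Rham cohomology, sharpen the bounds by congruences, and make up the deficit from vanishing that is forced on a form of weight $2$.

Section 1 describes an integral model and a numerical criterion for extending forms. Section 2 is about cusp forms. Tame divisors are treated in Section 3, wild divisors in odd characteristic in Section 4, and characteristic $2$ in Section 5. Section 6 contains the main theorem and a comparison of plurigenera that also applies to composite polarisations.

## 1 Preliminaries.

Plurigenera are unchanged by extension of the ground field, so we take $k=\overline{\mathbb F}_\ell$. Fix an embedding of $W=W(k)$ in $\mathbb C$. We consider polarisations of type $(1,t)$, and assume that either $\ell\ge7$ and $\ell^2\nmid t$, or $\ell\le5$ and $t=p\ge7$ is prime. If $\ell\mid t$, type $(1,t)$ means degree $t^2$ and type $(1,t/\ell)$ away from $\ell$.

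Choose an auxiliary level $N$ as follows. If $\ell=2$ or $5$, take $N=3$. If $\ell=3$, take $N=4$. If $\ell\ge7$, take an odd prime $N\nmid\ell t$ with $\ell\nmid N^4-1$. Put $G=\mathrm{Sp}(4,\mathbb Z/N)/\pm1$, whose order is prime to $\ell$ when $\ell\ge7$. Let $\mathcal Y^\circ$ be the fine moduli space over $W$ with symplectic level $N$ structure. Write $\mathbb E$ for the Hodge bundle and $\lambda=\det\mathbb E$.

**Proposition 1.1.** *There is a $G$-equivariant toroidal compactification $\mathcal Y$ of $\mathcal Y^\circ$, regular, projective and flat over $W$, with special fibre $Y$, such that:*

*a) The boundary $D$ is a relative normal crossings divisor. $\mathcal Y$ is smooth over $W$ except, if $\ell\mid t$, at finitely many interior points. These are ordinary double points of $Y$, at which the $\ell$-part of the kernel of the polarisation is $\alpha_\ell^2$.*

*b) $Y$ is irreducible, $G$ acts faithfully on it, and $Y/G$ is birational to $\mathcal A_{t,k}$.*

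*c) $\lambda^3\cong\omega_{\mathcal Y/W}(D)$ equivariantly. If $\ell\nmid t$ then $\Omega^1(\log D)\cong\mathrm{Sym}^2\mathbb E$.*

*Proof:* Use a smooth projective cone decomposition. For $\ell\nmid t$ the compactification and (c) are in [La1], which extends [FC]. For $\ell\mid t$ the interior is described in [Yu] and the compactification is constructed in [La2].

Formally along the boundary, $\mathcal Y$ is a smooth torus embedding. In corank $2$ the torus has dimension $3$. In corank $1$ we have a $\mathbb G_m$-torsor whose base, apart from level structure, classifies an elliptic curve $E$ with two points satisfying $t'z'=t''z''$, where $t't''=t$. One of $t',t''$ is prime to $\ell$, so this base is smooth.

The fibre $Y$ is connected and normal, hence irreducible. Faithfulness for $\ell\ge7$ follows from faithfulness over $\mathbb C$, by linearisation. For $\ell\le5$, an automorphism of an ordinary surface that acts trivially on its Serre–Tate torus is $\pm1$. Finally, the Kodaira–Spencer isomorphism $\lambda^3\to\omega(D)$ of the generic fibre has divisor a multiple of $Y$, and we rescale it by a power of $\ell$. ∎

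A modular form of weight $r$ is an invariant section of $\lambda^r$. One of weight $3n$ is thus a rational $n$-canonical form on $\mathcal A_{t,k}$. Smooth projective models exist by [CP], and we must show that suitable forms have no poles on them.

By a *divisor* we mean a normalised divisorial valuation $v$ of $k(Y)$. Its inertia group in $G$ is $I=P\rtimes C$, where $P$ is an $\ell$-group and $C$ is cyclic of order prime to $\ell$, acting faithfully on $\mathfrak m_v/\mathfrak m_v^2$. We call $v$ *tame* if $P=1$, and *wild* otherwise. The ramification index is $e=e_P|C|$, where $e_P$ divides $|P|$. Let $d$ be the exponent of the different. For a local generator $\omega$ of $K_Y+D$ put
$$a=1+v(\omega),\qquad b=a-(d+1-e).$$

Let $y$ be a general closed point of the centre of $v$. We extend $v$ to the completed local ring $(R,\mathfrak m)$ at $y$. If $x_1,x_2,x_3$ are coordinates adapted to $D$, then $a\ge\sum v(x_i)$, summed over those $x_i$ that do not define a branch of $D$. In particular $a\ge0$.

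Write $J_g$ for the ideal of the fixed scheme of $g$. For $1\ne g\in I$ put
$$i(g)=\min_{v(f)\ge0}v(gf-f),\qquad j(g)=\min_{f\ne0}v(gf/f-1).$$
Then $i(g)\le v(J_g)$. Also $j(g)\ge1$ if $g\in P$, and $i(g)=1$ if $g\notin P$.

**Lemma 1.2.** *a) A form $\Phi$ of weight $3n$ has no pole at the divisor of $\mathcal A_{t,k}$ under $v$ if and only if*
$$v(\Phi)/n+b\ge e.\tag{1}$$

*b) There is an integer $\gamma$ such that $b\equiv-3\gamma$ and $v(\Phi)\equiv r\gamma \pmod e$ for every form $\Phi\neq0$ of weight $r$. An element of order $2$ in $C$ acts on the fibre $\lambda_y$ by $(-1)^\gamma$.*

*c) If $v$ is tame then $b=a$. In general $d\le\sum_{1\ne g\in I}i(g)$ and*
$$b\ge a-\sum_{1\ne g\in P}j(g)-(|P|-e_P).$$
*The last term may be omitted if $|P|=\ell$.*

*Proof:* If $o$ is the order of the pluricanonical form on the quotient, then $v(\Phi)+n(a-1)=eo+nd$. This gives (a).

For (b), take an invariant rational section $s$ of $\lambda$ and put $\gamma=v(s)$. Apply the same formula to $s^3$, and note that $\Phi/s^r$ is an invariant function. An element of order $2$ in $C$ acts by $-1$ on $\mathfrak m_v/\mathfrak m_v^2$ and fixes $s$, which gives the last assertion.

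For (c), a general $f$ in the valuation ring attains all the minima $i(g)$, and the different divides $\prod_{g\ne1}(f-gf)$. This applies equally to $P$, whose different $d_P$ satisfies $d+1-e=d_P+1-e_P$. Uniformisers generate $k(Y)^*$, so $i(g)\le j(g)+1$. If $e_P=1$ there is a $P$-invariant uniformiser, so $j(g)$ is attained at a unit and $i(g)\le j(g)$. ∎

When (1) holds we say that $\Phi$ *extends over $v$*.

**Lemma 1.3.** *Suppose $\ell\nmid2t$ and $y$ is an interior point, corresponding to the abelian surface $S$. Modulo $\mathfrak m^\ell$, the ring $R$ is equivariantly isomorphic to the local ring at $\mathbb E_y$ of the Lagrangian Grassmannian of $H^1_{dR}(S)$.*

*Proof:* The ideal $\mathfrak m/\mathfrak m^\ell$ has canonical nilpotent divided powers, so Grothendieck–Messing theory [Me] applies. ∎

## 2 Cusp forms for $\Gamma_p$.

Let $M_n$ be the space of complex modular forms of weight $n$ for the paramodular group $\Gamma_t$. We take the following from [Sa], Propositions 2.1 and 2.2, and [Er], Proposition 1.

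**Proposition 2.1.** *There is a nonzero cusp form of weight $2$ for $\Gamma_p$ if $p\ge73$ or $p\in\{37,43,53,61,67\}$. For $t=p$ and $n$ even,*
$$\dim M_n=\frac{p^2+1}{8640}\,n^3+O(n^2).$$

From now on $F$ is a cusp form of weight $2$, chosen over $W$ with nonzero reduction. A subspace of $M_n$ defined over $W[1/\ell]$ meets the integral forms in a saturated lattice, so it reduces to a space of the same dimension over $k$.

A *mirror* is the fixed surface of an automorphism $\iota\ne\pm1$ of a polarised abelian surface with $\iota^2=1$. For $t=p$ there are two mirrors modulo $\Gamma_p$ ([Sa], Proposition 4.2). One is the locus $H_1$ of polarised products. A positive definite symmetric integer matrix $B$ of size $2$ and determinant $t$ polarises $E^2$ for every elliptic curve $E$. Call the resulting curve $X_B$.

**Lemma 2.2.** *Over $\mathbb C$, the form $F$ vanishes to order at least $4$ along every mirror and every $X_B$, and to order at least $10$ along $H_1$.*

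*Proof:* The sum of the eigenlattices of $\iota$ contains $2H_1(S,\mathbb Z)$, so the stabiliser of its mirror contains $\Gamma(2)\times\Gamma(2)$. If $F$ vanishes there to order $r$, its leading Taylor coefficient is a cusp form of weight $2+r$ in each variable. Hence $2+r\ge6$. For $H_1$ the group is $\mathrm{SL}(2,\mathbb Z)^2$, so $2+r\ge12$.

On $X_B$, the bundle $\lambda$ has elliptic weight $2$, and the conormal bundle is a sum of two line bundles of weight $2$. The leading coefficients are therefore cusp forms of weight $4+2r$ for $\mathrm{SL}(2,\mathbb Z)$, so $r\geq4$. ∎

Orders of vanishing along a subscheme smooth over $W$ persist modulo $\ell$, because the quotients by powers of its ideal are flat and have no embedded points. For $\ell\nmid2t$ this applies to all three loci.

## 3 Extension of differential forms over tame divisors.

The notation of Section 1 makes sense over $\mathbb C$, where every divisor is tame. The next statement removes the conditions on $F_n$ imposed in [Sa] and [Er].

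**Proposition 3.1.** *Over $\mathbb C$, the form $F^nF_n$ extends over every divisor, for every $F_n\in M_n$.*

*Proof:* We show that $v(F)+a\ge e$. Let $g$ generate $I$, and regard $F$ as a function by using a semi-invariant generator of $\lambda$.

Suppose $y$ is interior. If $g=1$ there is nothing to prove. Otherwise let $\alpha,\beta$ be its eigenvalues on $\mathbb E_y$, and choose coordinates $x_1,x_2,x_3$ with eigenvalues $\alpha^2,\alpha\beta,\beta^2$. Then $Fx_1x_3$ is invariant, so its value is divisible by $e$. If that value were zero we would have $\alpha^2=\beta^2=1$. The centre would then lie on a mirror, contradicting Lemma 2.2. So $v(F)+a\ge v(Fx_1x_3)\ge e$.

At the boundary $v(F)>0$. In corank $2$, $g$ acts on $\lambda_y$ by a sign, so $e\mid v(F)$. In corank $1$, it acts on $\lambda_y^2$ as on a semi-invariant coordinate $x$ of the underlying modular curve. So $Fx$ is invariant, and $a\ge v(x)$. ∎

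**Proposition 3.2.** *Let $\Phi$ be an integral form of weight $3n$ that extends over every divisor in characteristic $0$. Then its reduction extends over every tame divisor.*

*Proof:* Since $D$ is flat, $\Phi$ is a section of $\omega_{\mathcal Y/W}^n$.

Suppose $y$ is a double point. The commutator pairing on $\alpha_\ell^2$ gives an invariant nondegenerate alternating form on its Lie algebra, which is $\operatorname{Lie}S$. So $I$ acts trivially on $\lambda_y$, whence $e\mid\gamma$ and $e\mid b$. But $b=a>0$, because the double point is canonical. This gives (1).

Suppose $y$ is smooth; we may assume $I\ne1$. Choose semi-invariant étale coordinates $x_1,x_2,x_3$ over $W$ at $y$. Put $w_i=v(x_i\bmod\ell)$ and write $\Phi=f\,(dx_1\,dx_2\,dx_3)^n$. The group $I$ acts on $x_i$ by the $w_i$-th power of its character on $\mathfrak m_v/\mathfrak m_v^2$. It therefore lies in the inertia group of the monomial valuation $v_0$ with weights $w_i$ on the generic fibre. By hypothesis,
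$$v_0(f)+n\sum w_i\ge ne.$$
So every monomial of $f\in W[[x_1,x_2,x_3]]$ has weight at least $ne-n\sum w_i$. The same bound holds for $v(f\bmod\ell)$. The log discrepancy of $v$ over $Y$ is at least $\sum w_i$, so (1) follows. ∎

## 4 Wild singularities in characteristics 3 and 5.

In this section and the next, $t=p$. We begin with the deepest part of the boundary.

**Lemma 4.1.** *If $\ell\le3$ and $y$ has corank $2$, then $F^nF_n$ extends over $v$.*

*Proof:* The Hasse invariant $H$ has weight $\ell-1$ and is nonzero at $y$. By Lemma 1.2(b), $e$ divides $2\gamma$, and hence divides $v(F)>0$.

The $3$-form $H^{3/(\ell-1)}$ is defined on an extension of $k(\mathcal A_{p,k})$ of degree dividing $\ell-1$. Up to a constant it equals $d\log q_1\wedge d\log q_2\wedge d\log q_3$ in toroidal coordinates, so it is fixed by the Cartier operator. That operator takes a pole of order $r$ to one of order at most $\lceil r/\ell\rceil$. So the form has at most simple poles on every model. As the extension is tame, $b\ge0$. ∎

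**Lemma 4.2.** *Let $v$ be wild, with $y$ interior. Suppose that $\ell=5$, or that $\ell=3$ and $y\notin H_1$. Then $P=\langle g\rangle$ has order $\ell$, the automorphism $g$ has no eigenvalue $1$, and $|C|\le2$. If $\ell=5$, a nontrivial $\iota\in C$ inverts $g$ and satisfies $\iota^2=-1$ on $S$.*

*Proof:* Automorphisms have integral characteristic polynomials of degree $4$. So the automorphism group of the polarised surface has order prime to $p$, and has no element of order $\ell^2$. It preserves an orthogonal splitting of $T_pS$ into two planes, because the Weil form has type $(1,p)$. Thus it embeds in $\mathrm{SL}(2,\mathbb Z_p)^2$, and $P\subseteq(\mathbb Z/\ell)^2$.

Suppose an element $g$ of order $\ell$ has an eigenvalue $1$. Then $\ell=3$. The image $E_1$ of $g-1$ and the elliptic curve $E_2$ fixed by $g$ are orthogonal, and $E_1\cap E_2$ has order $1$ or $3$. In the second case the degrees of $E_1$ and $E_2$ would both be divisible by $3$ and have product $3p$. So $y\in H_1$. This proves the assertions about $P$.

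An automorphism $c$ of order prime to $\ell$ that normalises $P$ either inverts $g$, in which case $c^2=-1$, or commutes with it. If it commutes and $\ell=5$, then $c\in\mathbb Q(g)$, so $c=\pm1$. If it commutes and $\ell=3$, then either $c^2=1$, or the characteristic polynomial of $gc$ is the twelfth cyclotomic polynomial and $c^2=-1$. ∎

**Theorem 4.3.** *If $\ell=5$, then $F^nF_n$ extends over every wild divisor.*

*Proof:* Stabilisers of boundary points lie in parabolic subgroups of $\mathrm{Sp}(4,\mathbb F_3)$, whose orders are prime to $5$. So $y$ is interior and Lemma 4.2 applies. Put $j=j(g)$ and $\partial=g-g^{-1}$.

Crystalline cohomology is free of rank $1$ over $W[g]$, so $H^1_{dR}(S)\cong k[\partial]/\partial^4$. Invariant Lagrangians, over any $k$-algebra, are generated by polynomials $f=\partial^2+x\partial+x'$ with $f(\partial)f(-\partial)=\partial^4$. They are therefore parametrised by $\operatorname{Spec}k[x]/x^4$. By Lemma 1.3, $J_g$ has colength $4$.

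On $\mathfrak m/\mathfrak m^2=\mathrm{Sym}^2\mathbb E_y$, the element $g$ has a single Jordan block. Choose $z_0\in\mathfrak m$ generating it and put $z_r=\partial^rz_0$. Then $z_0,z_1,z_2$ are coordinates and $J_g=(z_1,z_2,z_3)$. The principal cocharacter of the Borel subgroup containing $g$ gives the coordinates of the Grassmannian weights $1,2,3$, and $\partial$ raises weights. Hence, giving $z_0,z_1,z_2$ weights $1,2,3$,
$$z_3=Q(z_0,z_1,z_2)+(\text{terms of weight}>4),$$
where $Q$ has weight $4$ and $Q(1,0,0)\ne0$.

Put $m=v(z_0)\geq1$, so that $v(z_r)\ge m+rj$. If $m<j$, the displayed equation would give $v(z_3)=4m<m+3j$. So $m\ge j$, and
$$b\ge a-4j\ge3m-j\geq 2.$$

A nontrivial $\iota\in C$ has eigenvalues $\pm\sqrt{-1}$ on $\mathbb E_y$, both occurring because $\iota$ inverts $g$. So it acts trivially on $\lambda_y$. By Lemma 1.2(b), in all cases $e\mid5\gamma$ and $v(F)\equiv b\pmod e$. It is therefore enough to show that $b\ge e/2$. As $e$ divides $10$, this is clear unless $e_P=5$ and $m=j\le2$.

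In that case let $\pi$ be a uniformiser and $\xi=g\pi/\pi-1$. The residue extension is trivial, so $v(\xi)=j$ and
$$\partial f/f\equiv2v(f)\xi\pmod{\pi^{j+1}}.$$
Let $\rho$ be the residue of $z_1/z_0^2$. Then $z_2/z_0^3$ and $z_3/z_0^4$ have residues $2\rho^2$ and $6\rho^3$. Thus $6\rho^3=Q(1,\rho,2\rho^2)$. The right side has degree at most $2$ in $\rho$, so $\rho\in k$. The coordinates
$$z_0,\qquad z_1-\rho z_0^2,\qquad z_2-2\rho^2z_0^3$$
now give $a\ge6m+2$, so $b\ge4$. This suffices if $e=5$.

If $e=10$, choose $z_0$ with $\iota z_0=-z_0$. The three coordinates then have odd, even and odd values. So $m=1$, $a\ge1+4+5$ and $b\ge6$. ∎

For the rest of this section $\ell=3$. Let $E_0$ be the supersingular elliptic curve. Its automorphism group has order $12$ and generates $\mathcal O=\operatorname{End}E_0$.

**Lemma 4.4.** *Suppose $y$ is interior, and $g\in P$ satisfies $g^2+g+1=0$ and acts trivially on $\mathbb E_y$. Then the centre of $v$ is $y$, and $a\ge2j(g)+v(\mathfrak m)$. If moreover some $\iota\in C$ acts on $\mathbb E_y$ by a scalar $\sqrt{-1}$, then $v(F)\ge4$.*

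*Proof:* The isogeny $\Pi=g-g^{-1}$ has square $-3$ and kills $\operatorname{Lie}S$, so its kernel is that of Frobenius. Hence $S$ is superspecial, and the centre is a point.

Crystalline cohomology is free over $W[g]$, so $g-1$ has rank $2$ on $H^1_{dR}(S)$. Use symmetric matrices $Z$ as coordinates on the Grassmannian. By Lemma 1.3, $g$ acts modulo $\mathfrak m^3$ by $Z\mapsto Z+ZTZ$ with $T$ symmetric and invertible. We may take $T=1$ and $Z=\left(\begin{smallmatrix}x_1&x_2\\x_2&x_3\end{smallmatrix}\right)$. The functions $(g-1)(x_1+x_3)$ and $(g-1)x_2$ have initial forms
$$x_1^2+2x_2^2+x_3^2,\qquad x_2(x_1+x_3).$$
These conics meet transversally in four points.

Put $m=v(\mathfrak m)$ and $j=j(g)$. If $j\le m$ then $a\ge3m\ge2j+m$. If $j>m$, blow up $y$. The strict transforms of the two functions have values at least $j-m>0$. Together with the exceptional divisor they give coordinates at the new centre, so $a\ge3m+2(j-m)$.

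For the last assertion, $\iota$ changes $T$ to $-T$, so it inverts $g$. Thus $\mathbb Z[g,\iota]\cong\mathcal O$. Choose the isomorphism so that $\iota$ acts by the same scalar on $\operatorname{Lie}E_0$ and $\operatorname{Lie}S$. Put $M=\operatorname{Hom}(E_0,S)$ and $\Lambda=\operatorname{Hom}_{\mathcal O}(E_0,S)$. We claim that $M=\Lambda\otimes\mathcal O$.

Away from $3$ this holds because $\mathcal O$ is an Azumaya algebra. At $3$, conjugation by $\iota$ and conjugation by $\Pi$ are commuting involutions of $M\otimes\mathbb Z_3$. The second is defined because $\ker\Pi$ is the Frobenius kernel on both $E_0$ and $S$. The elements commuting with $\iota$ are thus spanned by $\Lambda$ and $\Lambda\iota$. Those anticommuting with $\iota$ kill $\operatorname{Lie}E_0$, so they are divisible by $\Pi$. This proves the claim.

Hence $S\cong E_0^2$ with the diagonal action of $\mathcal O$. The Hermitian matrix of an invariant polarisation has central, hence integer, entries. So $y$ lies on some $X_B$, and Lemma 2.2 applies. ∎

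**Theorem 4.5.** *If $\ell=3$ and $F_n$ vanishes to order at least $7n$ along $H_1$, then $\Phi=F^nF_n$ extends over every wild divisor.*

*Proof:* By Lemma 4.1 we may ignore corank $2$. Three cases remain.

*Case 1: $y$ is interior and not on $H_1$.* By Lemma 4.2, $P=\langle g\rangle$ has order $3$ and $e\mid6$. Put $j=j(g)$.

If $g$ is nontrivial on $\mathbb E_y$, there are coordinates $z$, $(g-1)z$, $(g-1)^2z$. They give $b\ge a-2j\ge3v(z)+j$. Otherwise $b\ge v(\mathfrak m)$ by Lemma 4.4. Either way $b>0$.

If $e$ is odd or $\gamma$ is even, then $e\mid b$ and we are done. If not, $b$ is an odd multiple of $e/2$, and the generator $\iota$ of $C$ acts by $-1$ on $\lambda_y$. It then suffices to show that $b\ge4$ or $v(F)\ge3$.

If $\iota^2=1$ on $S$, then $v(F)\ge4$ by Lemma 2.2. If $\iota^2=-1$, then $\iota$ is scalar on $\mathbb E_y$ and $y$ is an isolated fixed point. So either $v(z)\ge1$ and $b\ge4$, or $v(F)\ge4$ by Lemma 4.4.

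*Case 2: $y$ has corank $1$, or $S$ is a polarised product $E_0\times E'$ with $E'$ ordinary.* Here $P=\langle g\rangle$ has order $3$. The ring $R$ carries a deformation of the formal group of $E_0$, with parameter $s$, and a point of it, with coordinate $w$. This construction is $g$-equivariant, and $w=0$ is an equation of $H_1$.

At the boundary these are the abelian part and the point $z'$ or $z''$ that determines the other. That point is the origin at $y$, since it is fixed by $g$. In the interior they are the middle piece of the $3$-divisible group and the extension class of the étale quotient.

By the analogue of Lemma 1.3 for elliptic curves, $gs-s$ is a unit times $s^2$. Since $g-1$ is inseparable of degree $3$ on $E_0$, the function $gw/w-1$ is a unit times $w^2$ modulo $s$. Therefore
$$j(g)\le\min\{v(s),\,v(gw/w-1)\}\le2v(w),$$
and $b\ge-4v(w)$.

In the interior $e\le12$. At the boundary, the kernel of $I\to\operatorname{Aut}E_0$ is tame and fixes $w$, so its order divides $v(w)$. In both cases $e\le12v(w)$. As $v(\Phi)/n\ge17v(w)$, (1) holds.

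*Case 3: $S$ is the polarised product $E_0\times E_0$.* The centre is $y$, and the stabiliser is $(\operatorname{Aut}E_0)^2/\pm1$. So $|C|$ divides $4$. Let $g_1,g_2$ be the automorphisms of order $3$ of the two factors, and let $\sigma=(1,-1)$.

The conormal bundle of $H_1$ is the product of the Hodge bundles of the factors. Choose an equation $w$ of $H_1$, with $\sigma w=-w$, whose conormal class is a product of generators from the two factors. Put $u_r=g_rw/w-1$ for $r=1,2$.

Modulo $\mathfrak m^3$, $g_1$ and $g_2$ act by $Z\mapsto Z+ZTZ$ with $T=\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. So $u_1,w,u_2$ are coordinates, and the initial form of $g_1u_2-u_2$ is a nonzero multiple of $w^2$. This function is $\sigma$-invariant and, by the choice of $w$, vanishes on $H_1$. Hence it is a unit times $w^2$. The same holds with the indices exchanged. Writing $j_r=j(g_r)$ whenever $g_r\in P$, we get
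$$j_r\le v(u_r),\qquad j_1+v(u_2)\le2v(w),\qquad j_2+v(u_1)\le2v(w).\tag{2}$$
Lemma 4.4 applies to $g_1g_2^{\pm1}$ whenever these lie in $P$. We claim that
$$\sum_{1\ne g\in P}j(g)\le a+5v(w).\tag{3}$$

For $|P|=3$ this is immediate from (2) or Lemma 4.4. Let $|P|=9$. The conditions $j(g)\ge r$ define subgroups, so at least three of the four subgroups of order $3$ attain the minimum $j_0$. The sum in (3) is therefore $6j_0+2j_{\max}$. By (2), $j_1+j_2\le2v(w)$ and $j_0\le v(\mathfrak m)\le v(w)$.

If the maximum is attained at $g_1g_2^{\pm1}$, the sum is at most $a+5v(\mathfrak m)$. If it is attained at $g_1$, say, then $j_2=j_0$ and the sum is
$$(j_1+j_2)+(j_1+j_2)+4j_0\le(a-v(w))+2v(w)+4v(w).$$
This proves (3).

Since $v(\Phi)/n\ge17v(w)$, Lemma 1.2(c) now gives (1) provided that
$$12v(w)\ge|P|+e_P(|C|-1).$$
The right side exceeds $12$ only if $|P|=9$ and either $|C|=4$ or $e=18$.

If $|C|=4$, the right side is at most $36$ and $\sigma\in C$. Then $v(w)$ is odd and $v(u_2)$ is even, so (2) forces $v(w)\ge3$, which is enough.

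There remains $e=18$ with $v(w)=1$. Here $b\ge-5$ and $v(F)\ge10$, so $3v(F)+2b\ge20$. By Lemma 1.2(b) this number is divisible by $18$, so it is at least $36$. Thus $3(v(F)+b)\ge31$, and
$$v(\Phi)/n+b\ge11+7=e.\qquad∎$$

## 5 Characteristic 2.

Now $\ell=2$ and $N=3$. All constants in this section are independent of $p$. Let $Z\subset Y$ be the closure of the locus of surfaces having a polarised automorphism $g$ with $g^2=-1$.

**Lemma 5.1.** *$Z$ is contained in a union $Z'$ of curves meeting the interior, with $\lambda\cdot Z'=O(p^{5/3})$. There is a constant $c_0$ such that $(\sqrt{J_g})^{c_0}\subseteq J_g$ for every such $g$ at every interior point.*

*Proof:* A nonzero $\mathbb Z_2$-lattice on which $g$ acts has rank at least $2$. So a point of $Z$ is ordinary, supersingular or of corank $2$. At an ordinary point the étale Tate module is $\mathbb Z_2[\sqrt{-1}]$. The fixed scheme is then a one-dimensional subgroup of the Serre–Tate torus, and is the same at all such points.

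Along the supersingular locus, $Y$ is uniformised by a formal scheme independent of $p$ [RZ]. Its reduced scheme is a union of projective lines. Each line contains five superspecial points, three lines pass through each superspecial point, and there are no other intersections [KO]. The group of self-quasi-isogenies acts on the lines with finitely many orbits and compact stabilisers.

Since $3$ and $5$ are odd, each supersingular point fixed by $g$ lies on a $g$-stable line, and that line contains a fixed superspecial point. A compact $2$-adic Lie group has finitely many conjugacy classes of finite subgroups ([DDMS], Theorem 4.23). So the formal neighbourhoods of these lines, with the action of $g$, fall into finitely many isomorphism classes. This gives $c_0$.

It also bounds, along each line, the intersection number of the generically ordinary fixed curves with the Hasse divisor. That divisor has class $\lambda$ and misses the corank $2$ boundary. Take for $Z'$ these fixed curves and stable lines. Then $\lambda\cdot Z'$ is at most a constant times the number of isomorphism classes of superspecial triples $(S,h,g)$, where $h$ is the polarisation.

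All superspecial surfaces are isomorphic. The lattice $\operatorname{NS}(S)$ has signature $(1,5)$ and discriminant $-4$, and the image of $\operatorname{Aut}S$ has finite index in its orthogonal group. The element $g$ acts as an involution whose invariant lattice has rank $4$. In this invariant lattice, $h^\perp$ is a definite ternary lattice of determinant $\pm2^rp$, with $r$ bounded. Its class determines the triple up to boundedly many choices: the anti-invariant lattice and the gluing at $2$ are bounded, and the gluing at $p$ is unique up to sign.

A reduced positive ternary form of determinant $\Delta$ has diagonal entries $x\le x'\le x''$ with $xx'x''\le2\Delta$. Given $x$ and $x'$, there are $O(x^2x')$ choices for the off-diagonal entries, and then $x''$ is determined. Summing over $x$ and $x'$ gives $O(\Delta^{5/3})$ classes. ∎

**Theorem 5.2.** *For $n$ large and sufficiently divisible there is a subspace of the reduction of $M_n$, of codimension $O(p^{5/3}n^3)$, such that $F^nF_n$ extends over every wild divisor for all $F_n$ in it.*

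*Proof:* Put $\mu=3c_0|G|$. Require first that $F_n$ vanish to order $\mu n$ on the two mirrors in characteristic $0$. Require next that its reduction have multiplicity at least $\mu n$ along $Z'$.

Let $v$ be wild. By Lemma 4.1 we may assume $y$ is not of corank $2$. The maximum of $i$ on $I\setminus\{1\}$ is attained at an involution $g\in P$, so $d+1\le|G|\,v(J_g)$. By (1), it suffices to show that $F_n\in J_g^{n|G|}$.

Suppose $y$ is interior and $g^2=-1$ on $S$. In a regular local ring of dimension $3$ containing a field, the symbolic power $\mathfrak r^{(3r)}$ of a radical ideal lies in $\mathfrak r^r$ [HH]. Apply this to $\sqrt{J_g}$ and use Lemma 5.1.

Suppose $y$ is interior and $g^2=1$. The fixed scheme over $W$ is the locus where the symmetric homomorphism $\phi_h\circ g:S\to\hat S$ deforms, so it has a single equation ([Oo], 2.3.3). It is flat, and its generic fibre is a reduced union of mirrors. So the $\mu n$-th power of that equation divides $F_n$.

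In corank $1$, $g$ acts by $-1$ on the pointed elliptic curve $(E,z)$ of the boundary chart. So $J_g$ contains the equation of $2z=0$, and the same argument applies.

It remains to count conditions. Taylor expansion as in Lemma 2.2 shows that the mirrors impose $O(n^3)$. Let $\Sigma$ be the normalisation of a component of $Z'$. Let $\mathcal N\subset\mathrm{Sym}^2\mathbb E|_\Sigma$ be the rank $2$ subbundle that is generically the conormal bundle. A form of weight $n$ and multiplicity $r$ along $\Sigma$ has its leading term in $H^0(\Sigma,\lambda^n\otimes\mathrm{Sym}^r\mathcal N)$.

On the principally polarised moduli space, $\lambda$ is ample on the minimal compactification [FC]. So for some constant $c$, global sections of $\mathbb E^\vee\otimes\lambda^c$ generate it in the interior. After a finite base change, our family over $\Sigma$ has an isogeny of odd degree to a principally polarised family, and this preserves $\mathbb E$. Hence line subbundles of $\lambda^n\otimes\mathrm{Sym}^r\mathcal N$ have degree at most $(n+2cr)\,\lambda\cdot\Sigma$, and
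$$h^0(\Sigma,\lambda^n\otimes\mathrm{Sym}^r\mathcal N)\le(r+1)\big((n+2cr)\,\lambda\cdot\Sigma+1\big).$$
Sum over $r<\mu n$ and over the components of $Z'$. ∎

## 6 Conclusions.

**Theorem 6.1.** *Let $k$ be an algebraically closed field and $p$ a prime. Every smooth projective model of $\mathcal A_{p,k}$ is of general type in each of the following cases:*

*a) $\operatorname{char}k\ne2$ and $p\ge73$;*

*b) $\operatorname{char}k\ne2,3$ and $p\in\{37,43,53,61,67\}$;*

*c) $\operatorname{char}k=2$ and $p$ exceeds an absolute constant.*

*Proof:* By Proposition 2.1 the form $F$ exists. By Propositions 3.1 and 3.2, the forms $F^nF_n$ extend over all divisors in characteristic $0$, and their reductions extend over all tame divisors. Multiplication by $F^n$ is injective modulo $\ell$, because $Y$ is irreducible.

For $\ell\ge7$ there are no wild divisors, and for $\ell=5$ they impose no conditions, by Theorem 4.3. So outside characteristics $2$ and $3$ the plurigenera satisfy $P_n\ge\dim M_n$.

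For $\ell=3$, the leading term of a form of weight $n$ vanishing to order $r$ on $H_1$ has weight $n+r$ for each factor of $\mathrm{SL}(2,\mathbb Z)^2$. So the number of conditions imposed in Theorem 4.5 is at most
$$\sum_{\substack{0\le r<7n\\ n+r\ \mathrm{even}}}\Big(\frac{n+r}{12}+1\Big)^2=\frac{5110}{8640}\,n^3+O(n^2).$$
By Proposition 2.1 the plurigenera grow cubically when $p^2+1>5110$, and this holds for $p\ge73$.

For $\ell=2$, compare Theorem 5.2 with Proposition 2.1. ∎

Section 3 does not need $t$ to be prime, and Proposition 3.2 does not need a form of weight $2$. In tame characteristics, therefore, every general type result over $\mathbb C$ carries over.

**Corollary 6.2.** *If $k$ has characteristic $\ell\ge7$ and $\ell^2\nmid t$, then*
$$P_n(\mathcal A_{t,k})\ge P_n(\mathcal A_{t,\mathbb C})\quad\text{for all }n.$$
*In particular $\mathcal A_{t,k}$ is of general type whenever $\mathcal A_{t,\mathbb C}$ is.*

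*Proof:* The regular $n$-canonical forms make up a subspace of $M_{3n}$ defined over $W[1/\ell]$, and every divisor is tame. Apply Proposition 3.2. ∎

*Remarks.* a) We have not made the constant in Theorem 6.1(c) explicit, and do not know whether $73$ suffices. Lemma 1.3 gives only first-order information when $\ell=2$, so the calculations of Section 4 do not carry over.

b) The five primes of Theorem 6.1(b) are not settled here in characteristic $3$. Nor do we treat the case $\ell^2\mid t$.
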